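\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand\g{\mathfrak g}
\newcommand\sa{\mathfrak a}
\newcommand\sk{\mathfrak k}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\su{\mathfrak u}
\newcommand\ga{\widehat{\mathfrak g}}
\newcommand\aaf{\widehat{\mathfrak a}}
\newcommand\ka{\widehat{\mathfrak k}}
\newcommand\ha{\widehat{\mathfrak h}}
\newcommand\na{\widehat{\mathfrak n}}
\newcommand\gs{\widehat{\mathfrak g}^{\,super}}
\newcommand\as{\widehat{\mathfrak a}^{\,super}}
\newcommand\ks{\widehat{\mathfrak k}^{\,super}}
\newcommand\Wa{\widehat W}
\newcommand\rhat{\widehat\rho}
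\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\half{\tfrac12}
\newcommand\ov{\overline}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Casimir operators, $sl_2$-localization and\\ the affine Vogan conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the analogue of Vogan's conjecture that Kac,
M\"oseneder Frajria and Papi stated for twisted affine Dirac operators.
Their proof was later withdrawn and replaced by a proof of a special case.
We obtain the full statement and remove its hypothesis on centralizers.
In place of the holomorphic center we use only the quadratic Casimir
operator and an exact functor on $sl_2$-modules.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $\g$ be a semisimple or abelian complex Lie algebra carrying a
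nondegenerate invariant symmetric form. Let $\sa$ be a reductive subalgebra
with orthogonal complement $\p$, such that $\g=\sa\oplus\p$. Kostant's cubic
Dirac operator $D$ \cite{Kold} acts on the tensor product $N$ of a
$\g$-module $X$ with the spin module of $\p$. It commutes with $\sa$, so the
Dirac cohomology
\begin{equation}\label{HD}
H(D,N)=\Ker D/(\Ker D\cap\im D)
\end{equation}
is an $\sa$-module. Vogan conjectured that any irreducible constituent of
this module determines the infinitesimal character of $X$. Huang and
Pand\v zi\'c \cite{HP} proved this for symmetric pairs, and Kostant \cite{K3}
proved it in general. Their method is to show, by means of a Koszul complex,
that every central element of $U(\g)$ is homotopic to a central element of
$U(\sa)$.

The affine Dirac operator goes back to Kac and Todorov \cite{KacT}, and
Landweber \cite{land} computed its kernel on integrable modules in the equal
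rank case. Kac, M\"oseneder Frajria and Papi \cite{KMP} twisted it by an
automorphism $\sigma$ of the pair $(\g,\sa)$. In this way a highest weight
module $M$ over the twisted affine algebra $\ga$ acquires a Dirac cohomology
$H((G_{\g,\sa})_0,M)$, which is a module over the twisted affinization
$\widehat L(\sa,\sigma)$ of $\sa$. Let $\Wa$ be the Weyl group of $\ga$, let
$C_\g=\{\lambda\mid\re\lambda(K)>0\}$ be the Tits cone, and let
$\rhat_\sigma,\rhat_{\sa\sigma}$ be the Weyl vectors (see
\S\,\ref{statement}). We prove the following result.

\begin{theorem}\label{main}
Let $M$ be a highest weight $\ga$-module whose highest weight $\Lambda$
satisfies $\Lambda+\rhat_\sigma\in C_\g$. If some subquotient of
$H((G_{\g,\sa})_0,M)$ is a highest weight $\widehat L(\sa,\sigma)$-module of
highest weight $\mu$, then
\[
\mu+\rhat_{\sa\sigma}\in\Wa(\Lambda+\rhat_\sigma).
\]
In particular $\phi(\mu+\rhat_{\sa\sigma})=\phi(\Lambda+\rhat_\sigma)$ for
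every $\Wa$-invariant function $\phi$ on $C_\g$.
\end{theorem}

Theorem 1.1 (= Theorem 8.1) of \cite{KMP} is the last assertion for
holomorphic $\phi$. It has the extra hypothesis that a Cartan subalgebra of
$\sa^\sigma$ has a Cartan subalgebra of $\g^\sigma$ as its centralizer. The
argument given there carries the method of \cite{HP} over to a completed
algebra that receives Kac's holomorphic center \cite{Kacpnas}. It needs the
bracket with the Dirac operator to have square zero
\cite[Lemma 8.6(2)]{KMP}, and the authors later reported that this lemma is
incorrect \cite{corr}. Theorem~1 of \cite{corr} recovers the conclusion for
$\sigma=1$, $\g$ simple and $\sa$ of equal rank, under a further assumption
that holds for Cartan subalgebras. We know of no earlier proof of the general
statement.

Our proof has three steps, and none of them involves a completed algebra.
\begin{enumerate}
\item As a substitute for the infinitesimal character of a module $N$, we use
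the eigenvalues of the Casimir operator on the modules $N\otimes L(\lambda)$,
with $L(\lambda)$ integrable. These already confine the weights of Lie
algebra cohomology to one $\Wa$-orbit (Proposition~\ref{CO}).
\item If $\mu+\rhat_{\sa\sigma}$ is dominant for $\sa$, then nonzero Dirac
cohomology forces nonzero Lie algebra cohomology
(Proposition~\ref{dominant}).
\item Each simple root of the affinization of $\sa$ gives an exact functor
that reflects $\mu+\rhat_{\sa\sigma}$ towards the dominant chamber
(Lemma~\ref{theta}). Being exact, it commutes with \eqref{HD} even though
$D^2$ need not be diagonalizable. It does not preserve highest weight
modules, but it preserves the invariant of the first step.
\end{enumerate}

Several ingredients are borrowed. The first step adapts Kostant's use of the
Casimir operator on tensor products \cite{Ktensor} and the norm estimate
behind the translation principle \cite{J}. The second rests on the splitting
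of a Dirac operator into a Lie algebra coboundary and a boundary, which is
used to compare the two cohomologies in \cite{HPR} and \cite{HX}.
Localization at a root vector is a standard tool; see \cite{Ma} and, for
affine algebras, \cite{FK}. Our functor is modelled on Whittaker averaging
followed by unipotent averaging, a construction from sheaf theory
(cf.\ \cite{BY}).

The paper is organized as follows. Section~\ref{basic} fixes the notation and
states two lemmas on weights. Section~\ref{dirac} recalls the Kac--Todorov
relations and derives what we need about Dirac operators.
Theorem~\ref{main} is proved in Section~\ref{vogan}, in the more general form
of Theorem~\ref{general}. The proofs of three lemmas are collected in
Section~\ref{technical}. We take only definitions from \cite{KMP}.

\section{Basic definitions}\label{basic}
\subsection{Twisted affine Lie algebras}
We keep the standing conventions of \cite[\S\S\,2.3, 3.3]{KMP}. The Casimir
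operator of $\g$ acts on $\g$ by a scalar $2g$. If $\g$ is semisimple then
$g>0$, so the form is a positive multiple of the Killing form. The
automorphism $\sigma$ is diagonalizable with eigenvalues of modulus one, and
it preserves $\sa$ and the form. Its $e^{2\pi ir}$-eigenspace is denoted by
$\g^{\bar r}$. We fix a Borel subalgebra $\h_0\oplus\n$ of $\g^{\bar0}$
adapted to $\g=\sa\oplus\p$. This means that $\h_0=\h_\sa\oplus\h_\p$ and
$\n=(\n\cap\sa)\oplus(\n\cap\p)$, and that $\h_\sa\oplus(\n\cap\sa)$ is a
Borel subalgebra of $\sa^{\bar0}$.

The letter $\sk$ will stand for either $\g$ or $\sa$. The Lie algebra $\ka$
is spanned by a central element $K$, an element $d$, and the elements
$x_r=t^r\otimes x$ ($r\in\R$, $x\in\sk^{\bar r}$), with
\[
[x_r,y_s]=[x,y]_{r+s}+r\delta_{r,-s}(x,y)K,\qquad[d,x_r]=rx_r .
\]
Thus $\aaf\subset\ga$. Let $\na_\sk$ be spanned by $\n\cap\sk$ and the $x_r$
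with $x\in\sk^{\bar r}$, $r>0$. The Cartan subalgebras are
\[
\ha_0=\h_0\oplus\C K\oplus\C d,\qquad\ha_\sa=\h_\sa\oplus\C K\oplus\C d .
\]
We embed $\ha_\sa^*$ in $\ha_0^*$ by extending functionals by zero on
$\h_\p$. The bilinear form on $\ha_0^*$ is the usual one:
$\|\nu\|^2=(\nu,\nu)=\|\nu_{|\h_0}\|^2+2\nu(K)\nu(d)$. As usual, $\delta$ and
$\Lambda_0$ vanish on $\h_0$ and are dual to $d$ and $K$.

On $[\sk,\sk]$ the map $\sigma$ is the product of a diagram automorphism and
an inner automorphism, and the latter only shifts the gradation. Hence, up to
identifying central elements and derivations, $\ka$ is a sum of affine
Kac--Moody algebras and a Heisenberg algebra. We use the basic facts on roots,
Weyl groups and integrable modules from \cite{Kac} without comment. On each
simple ideal of $\sk$ our form is a positive multiple of the Killing form.
It is therefore positive semidefinite on the real span of the roots of $\ka$,
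where only the multiples of $\delta$ have norm zero.

\subsection{Dominant weights}\label{weights}
Order $\C$ lexicographically, first by real and then by imaginary part, and
write $\prec$ for this order. A weight $\nu$ of $\ka$ is \emph{dominant} for
$\ka$ if $\nu\in C_\g$ and $(\nu,\alpha)\succeq0$ for all simple roots
$\alpha$ of $\ka$. The inequality then holds for all positive roots.

For any weight $\nu\in C_\g$ of $\ka$, only finitely many positive roots
satisfy $(\nu,\alpha)\prec0$. Reflecting $\nu$ in a simple root with this
property lowers their number. So finitely many such reflections make $\nu$
dominant.

Let $\Gamma_\sk$ be the monoid generated by the positive roots of $\ka$. Then
\begin{equation}\label{ineq}
\re\|\nu+\beta\|^2>\re\|\nu\|^2\qquad
\text{if $\nu$ is dominant for $\ka$ and $0\ne\beta\in\Gamma_\sk$}.
\end{equation}
Indeed, the difference is $2\re(\nu,\beta)+\|\beta\|^2$, and both terms are
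nonnegative. If the second vanishes, then $\beta$ is a positive multiple of
$\delta$ and the first is positive.

Let $E$ be the real form of $\ha_0^*$ spanned by $\delta$, $\Lambda_0$ and the
$\h_0$-weights of $\g$. (If $\g$ is abelian, use an orthonormal basis of
$\h_0^*$ in place of these weights.) Let $P^+$ be the set of weights in $E$
that are dominant and integral for $\ga$. The roots of $\ga$ span a discrete
group. So do the real coroots, because the form is a multiple of the Killing
form and the square lengths of the roots are therefore commensurable. Hence
the integral weights contain a lattice of full rank in $E$. The strictly
dominant weights form a nonempty open cone in $E$, so $P^+$ spans $\ha_0^*$.

For $\lambda\in P^+\cup\{0\}$, let $L(\lambda)$ be the irreducible
$\ga$-module of highest weight $\lambda$, and let
$P(\lambda)\subset\lambda-\Gamma_\g$ be its set of weights. The weight
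multiplicities are $\Wa$-invariant. We fix an exhaustive filtration
\begin{equation}\label{flag}
0=L_0\subset L_1\subset L_2\subset\cdots\subset L(\lambda)
\end{equation}
by $(\ha_0\oplus\na_\g)$-submodules, with $L_n/L_{n-1}$ one dimensional of
weight $\eta_n$.

The next two lemmas are proved in Section~\ref{technical}.

\begin{lemma}\label{separate}
Let $\chi\in C_\g$, and let $\nu$ be dominant for $\ga$ with
$\|\nu\|^2=\|\chi\|^2$. Suppose that for each $\lambda\in P^+$ there is
$\eta\in P(\lambda)$ with $\|\nu+\lambda\|^2=\|\chi+\eta\|^2$. Then
$\nu\in\Wa\chi$.
\end{lemma}

\begin{lemma}\label{reflection}
Let $\alpha$ be a simple root of $\aaf$, with $sl_2$-triple
$e,h,f\in\aaf$. Then $e$ and $f$ act locally nilpotently on every
$L(\lambda)$, and $s_\alpha\nu\in\Wa\nu$ for all $\nu\in\ha_\sa^*\cap C_\g$.
\end{lemma}

\subsection{The super affine algebra}
The superalgebra $\ks$ is obtained from $\ka$ by adjoining an odd copy
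$\bar x_r$ of each $x_r$, with superbrackets
\[
[x_r,\bar y_s]=\ov{[x,y]}_{r+s},\qquad
[\bar x_r,\bar y_s]=\delta_{r,-s}(x,y)1,\qquad[d,\bar x_r]=r\bar x_r .
\]
We call the $\bar x_r$ fermions. All $\ks$-\emph{modules} are assumed to be
$\Z/2\Z$-graded and restricted, with $K$ acting by a scalar, the level.
Restricted means that each vector is killed by $x_r$ and $\bar x_r$ for
$r\gg0$. If $N$ is a $\gs$-module, then so is $N\otimes L(\lambda)$, with the
fermions acting on the first factor only.

A nonzero weight vector of a $\ks$-module is \emph{singular} if it is killed
by $u$ and $\bar u$ for all $u\in\na_\sk$. A module over $\gs$ or $\as$ is
\emph{admissible} if $\ha_\sa\oplus\na_\sa$ acts locally finitely on it. An
admissible module $N$ is the direct sum of its generalized $\ha_\sa$-weight
spaces, which we denote by $N_\nu$. They may be infinite dimensional.

\section{Dirac operators}\label{dirac}
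A $\ks$-module is a twisted module over the super affine vertex algebra of
$\sk$ \cite[Proposition 1.1]{KW}, so normally ordered products of fields act
on it. Let $\{x_i\},\{x^i\}$ be dual bases of $\sk$, and set
\begin{equation}\label{tilde}
\tilde x=x-\half\sum_i:\ov{[x,x_i]}\,\bar x^i:\qquad(x\in\sk).
\end{equation}
The Dirac operator $G_\sk$ is the zero mode of the field
\[
\sum_i:\tilde x_i\bar x^i:-\tfrac16\sum_{i,j}:\ov{[x_i,x_j]}\,\bar x^i\bar x^j:.
\]
We use the following relations of Kac and Todorov (\cite{KacT}; see also
\cite{KacD}). They come from identities in the vertex algebra, so they hold
for every $\sigma$. First, the modes $\tilde x_r$ commute with the fermions
of $\sk$ and satisfy the affine commutation relations. Their level is $K-c$
on an ideal of $\sk$ where the Casimir operator of $\sk$ equals $2c$. Second,
\begin{equation}\label{KT}
[G_\sk,\bar x_r]=x_r,\qquad[G_\sk,x_r]=-rK\bar x_r,\qquad[G_\sk,d]=0
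\qquad(x\in\sk^{\bar r}).
\end{equation}
Define the Casimir operator and the relative Dirac operator by
\[
\Omega_\sk=2(G_\sk^2+Kd),\qquad D=G_\g-G_\sa .
\]
By \eqref{KT}, $\Omega_\sk$ commutes with $\ks$, and $D$ supercommutes with
$\as$. Hence $D$ commutes with $\Omega_\sa$, and $H(D,N)$ is an $\as$-module
for every $\gs$-module $N$. Module homomorphisms commute with all these
operators.

Let $\{h_i\}$ be an orthonormal basis of $\h_0\cap\sk$. Let $\{e_j\}$ be a
basis of $\na_\sk$ made of root vectors, and $\{f_j\}$ the dual basis of the
opposite subalgebra. The operators $\bar f_j\bar e_j$ are commuting
idempotents, almost all of which kill any given vector. Their sum therefore
grades every module by nonnegative integers. We call this grading the
\emph{degree}.

\begin{lemma}\label{shape}
We have $G_\sk=\sum_ih_i\bar h_i+G^++G^-$ with
\[
G^+=\sum_j\tilde e_j\bar f_j+c^+,\qquad G^-=\sum_j\tilde f_j\bar e_j+c^- .
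\]
Here $c^+$ and $c^-$ are series, independent of the module, in weight zero
monomials of the form $\bar f_i\bar f_j\bar e_l$ and
$\bar f_i\bar e_j\bar e_l$ respectively. Moreover
\begin{equation}\label{square}
(G^\pm)^2=0,\qquad2[G^+,G^-]=\Omega_\sk-\sum_ih_i^2-2Kd .
\end{equation}
\end{lemma}
\begin{proof}
Write the cubic term of $G_\sk$ with the $\bar e_j$ on the right. We get
monomials of weight zero and of length one or three. None is a product of
three $\bar h_i$, because $\h_0$ is abelian. Those without a factor
$\bar h_i$ make up $c^++c^-$, and the others have exactly one such factor.
Thus $G_\sk=\sum_iA_i\bar h_i+G^++G^-$, where the $A_i$ are even and commute
with every $\bar h_l$. By \eqref{KT}, $A_i=[G_\sk,\bar h_i]=h_i$.

The operators $G^\pm$ have degree $\pm1$ and anticommute with
$\sum_ih_i\bar h_i$, whose square is $\half\sum_ih_i^2$. The operator
$\Omega_\sk$ has degree zero, since it commutes with the fermions. Sorting
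the identity $2G_\sk^2=\Omega_\sk-2Kd$ by degree gives \eqref{square}.
\end{proof}

\begin{cor}\label{casimir}\
\begin{enumerate}
\item If $v$ is killed by all $e_j$ and $\bar e_j$, then
$G_\sk v=\sum_ih_i\bar h_iv$.
\item On a module generated by a singular vector of weight $\nu$, we have
$\Omega_\sk=\|\nu\|^2$.
\item $\Omega_\sa$ acts locally finitely on every admissible module.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{tilde}, $e_j-\tilde e_j$ is a sum of products of two fermions with
positive total weight. So it kills every vector killed by all the
$\bar e_l$. For $v$ as in (1) it follows that $G^\pm v=0$. This proves (1),
and with \eqref{square} it proves (2).

A vector of an admissible module lies in a finite dimensional subspace stable
under $\ha_\sa$ and under $u,\bar u$ for $u\in\na_\sa$. Indeed, these
$\bar u$ anticommute and the module is restricted. The $\as$-submodule
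generated by this subspace has a finite filtration whose quotients are
generated by singular vectors. Now (3) follows from (2).
\end{proof}

\section{The affine analogue of Vogan's conjecture}\label{vogan}
\subsection{A more general statement}\label{statement}
\begin{defi}
Let $\chi\in C_\g$. A $\gs$-module $N$ of level $\chi(K)$ has \emph{type}
$\chi$ if, for every $\lambda\in P^+\cup\{0\}$, the operator $\Omega_\g$ acts
locally finitely on $N\otimes L(\lambda)$ with eigenvalues in
$\{\|\chi+\eta\|^2\mid\eta\in P(\lambda)\}$.
\end{defi}
This property passes to submodules and quotients.

\begin{theorem}\label{general}
Let $N$ be an admissible $\gs$-module of type $\chi\in C_\g$. If a
subquotient of the $\as$-module $H(D,N)$ contains a singular vector of weight
$\nu$, then $\nu\in\Wa\chi$.
\end{theorem}

We first recall the objects in Theorem~\ref{main} and deduce it from
Theorem~\ref{general}. Let $F(\p)$ and $F(\sa)$ be the spin modules over the
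fermions of $\p$ and of $\sa$. Each is generated by a vacuum vector $1$,
which is killed by $d$ and by the fermions coming from $\na_\g$. Let $M$ be as
in Theorem~\ref{main}, of level $k$, and set
\[
N=M\otimes F(\p)\otimes F(\sa).
\]
Formula \eqref{tilde} for $\sk=\g$ makes $N$ a $\gs$-module of level $k+g$, in
which the $\tilde x_r$ act through $M$. The same formula for $\sk=\sa$ gives
the action of $\widehat L(\sa,\sigma)$ on $M\otimes F(\p)$. (This algebra
differs from $\aaf$ only in having one central element for each eigenvalue of
the Casimir operator of $\sa$.) The operator $D$ anticommutes with the
fermions of $\sa$ and acts through $M\otimes F(\p)$, where it is denoted by
$(G_{\g,\sa})_0$. Thus
\[
H(D,N)=H((G_{\g,\sa})_0,M)\otimes F(\sa).
\]

The Weyl vector is $\rhat_\sigma=\rho_\sigma+g\Lambda_0$, where
$\rho_\sigma=\sum_{0\le s<1/2}(1-2s)\rho_s$. Here $\rho_0$ is half the sum of
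the $\h_0$-weights of $\n$, and for $0<s<1$, $\rho_s$ is half the sum of the
$\h_0$-weights of $\g^{\bar s}$. One defines $\rhat_{\sa\sigma}$ in the same
way, ideal by ideal. The weight $\mu+\rhat_{\sa\sigma}$ takes the value $k+g$
on each central element, so it can be regarded as an element of
$\ha_\sa^*\subset\ha_0^*$. This is the identification used in
\cite[\S\,8.1]{KMP}.

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{general}]
Let $x\in\sk^{\bar s}$ and $y\in\sk^{-\bar s}$ with $0\le s<1$. By the
definition of twisted normal ordering, the zero mode of $:\bar x\bar y:$ is
\[
\sum_{r<0}\bar x_r\bar y_{-r}-\sum_{r\ge0}\bar y_{-r}\bar x_r+(\half-s)(x,y).
\]
Substituting this in \eqref{tilde}, we see that the vacuum contributes the
$\h_0$-weight $\rho_0+\sum_{0<s<1}(\half-s)\rho_s$. This equals
$\rho_\sigma$, because $\rho_{1-s}=-\rho_s$. Hence
$v=v_\Lambda\otimes1\otimes1$ is a singular vector of weight
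$\chi=\Lambda+\rhat_\sigma$. It generates $N$, so $N$ is admissible.

The module $N\otimes L(\lambda)$ is generated by $v\otimes L(\lambda)$. It is
therefore the union of the submodules generated by the subspaces
$v\otimes L_n$, with $L_n$ as in \eqref{flag}. The $n$-th quotient of this
filtration is either zero or generated by a singular vector of weight
$\chi+\eta_n$. By Corollary~\ref{casimir}(2), $N$ has type $\chi$.

Let $Y$ be the given subquotient of highest weight $\mu$. After passing to its
irreducible quotient, we may assume that $Y$ is a subquotient of the even or of
the odd part of the Dirac cohomology. Then $Y\otimes F(\sa)$ is a subquotient
of $H(D,N)$. By the computation above for $\sk=\sa$, it contains the singular
vector $v_\mu\otimes1$ of weight $\mu+\rhat_{\sa\sigma}$. Now apply
Theorem~\ref{general}.
\end{proof}

\subsection{The basic complex}
From now on $G^\pm$ refer to $\sk=\g$. We take the orthonormal basis of $\h_0$
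to be the union of a basis $\{a_i\}$ of $\h_\sa$ and a basis $\{b_i\}$ of
$\h_\p$. Let $S$ be the Clifford algebra on odd generators $\gamma_i$, one
for each $b_i$, with $[\gamma_i,\gamma_j]=-\delta_{ij}$. For an admissible
$\gs$-module $N$, consider on $N\otimes S$ the operators
\[
\varepsilon_i=\half(\bar b_i+\gamma_i),\qquad\iota_i=\bar b_i-\gamma_i .
\]
They satisfy $[\varepsilon_i,\varepsilon_j]=[\iota_i,\iota_j]=0$,
$[\varepsilon_i,\iota_j]=\delta_{ij}$ and
$\bar b_i=\varepsilon_i+\half\iota_i$. We grade $N\otimes S$ by the
eigenvalues of $\sum_j\bar f_j\bar e_j+\sum_i\varepsilon_i\iota_i$, which are
nonnegative integers.

For $\xi\in\ha_0^*$, set $R_\xi(N)=N_{\xi|\ha_\sa}\otimes S$. On this space
define operators of degree $1$ and $-1$ by
\[
\partial=G^++\sum_i(b_i-\xi(b_i))\varepsilon_i,\qquad
\partial'=G^-+\half\sum_i(b_i+\xi(b_i))\iota_i .
\]
The operators $G^\pm$ commute with the $b_i$ and anticommute with the
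$\varepsilon_i$ and $\iota_i$. So \eqref{square} gives
$\partial^2=(\partial')^2=0$ and
\begin{equation}\label{homotopy}
2[\partial,\partial']=\Omega_\g-\sum_ia_i^2-2Kd-\sum_i\xi(b_i)^2 .
\end{equation}
We regard $R_\xi(N)$ as a complex with differential $\partial$. It is a
version of the cochain complex of the Lie algebra $\h_\p\oplus\na_\g$.

The right hand side of \eqref{homotopy} is the sum of $\Omega_\g-\|\xi\|^2$
and a locally nilpotent operator commuting with it. When it is invertible,
the complex is exact. Hence, if $\Omega_\g$ is locally finite on $N$,
\begin{equation}\label{vanish}
R_\xi(N)\text{ is exact unless $\|\xi\|^2$ is an eigenvalue of $\Omega_\g$ on $N$}.
\end{equation}

\begin{prop}\label{CO}
Let $N$ be admissible of type $\chi$. If $R_\nu(N)$ is not exact, then
$\nu\in\Wa\chi$.
\end{prop}
\begin{proof}
We have $\nu(K)=\chi(K)$, and $\|\nu\|^2=\|\chi\|^2$ by \eqref{vanish}. Write
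$\nu=w\nu^+$ with $w\in\Wa$ and $\nu^+$ dominant for $\ga$. Fix
$\lambda\in P^+$ and set $\xi=\nu+w\lambda$.

On $N\otimes L(\lambda)$ the operator $\tilde e_j$ acts as
$\tilde e_j\otimes1+1\otimes e_j$. So $\partial$ involves $L(\lambda)$ only
through the action of $\ha_0\oplus\na_\g$. Therefore \eqref{flag} induces an
exhaustive filtration of $R_\xi(N\otimes L(\lambda))$ by subcomplexes, with
quotients $R_{\xi-\eta_n}(N)$.

Write $\eta_n=w(\lambda-\beta_n)$ with $\beta_n\in\Gamma_\g$, so that
$\xi-\eta_n=w(\nu^++\beta_n)$. If $\beta_n\ne0$, the $n$-th quotient is exact
by \eqref{ineq} and \eqref{vanish}. Exactly one $n$ has $\beta_n=0$, and its
quotient is $R_\nu(N)$. Thus $R_\xi(N\otimes L(\lambda))$ has the same
cohomology as $R_\nu(N)$, which is not zero.

By \eqref{vanish}, $\|\xi\|^2=\|\nu^++\lambda\|^2$ is an eigenvalue of
$\Omega_\g$ on $N\otimes L(\lambda)$. So it equals $\|\chi+\eta\|^2$ for some
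$\eta\in P(\lambda)$. Lemma~\ref{separate} now gives $\nu^+\in\Wa\chi$.
\end{proof}

\subsection{The dominant case}
\begin{prop}\label{dominant}
Theorem~\ref{general} holds if $\nu$ is dominant for $\aaf$.
\end{prop}
\begin{proof}
We first replace $D$ by the operator $Q=G_\g-\sum_ia_i\bar a_i$. By
Corollary~\ref{casimir}(3) we can write $N=N^0\oplus N^1$, where $N^0$ is the
generalized eigenspace of $\Omega_\sa$ for the eigenvalue $\|\nu\|^2$ and
$N^1$ is the sum of the others. Both summands are stable under $\as$ and $D$,
hence under $Q=D+G_\sa-\sum_ia_i\bar a_i$. By the hypothesis and
Corollary~\ref{casimir}(2), there is $v\in N^0_\nu$ with $Dv=0$ and
$v\notin DN^0_\nu$.

Every vector of $N^0_\nu$ is killed by $u$ and $\bar u$ for all
$u\in\na_\sa$. Otherwise $N^0$ would contain an $\as$-singular vector of
weight $\nu+\beta$ with $0\ne\beta\in\Gamma_\sa$. This would give
$\|\nu+\beta\|^2=\|\nu\|^2$, contradicting \eqref{ineq}. By
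Corollary~\ref{casimir}(1) it follows that $Q=D$ on $N^0_\nu$. Hence
\begin{equation}\label{class}
Qv=0,\qquad v\notin QN_\nu .
\end{equation}

Next we arrange that $Q^2=0$. Since $\nu$ vanishes on $\h_\p$, we have
$Q=\partial+\partial'$ on $R_\nu(N)$. So \eqref{homotopy} gives
\[
2Q^2=\Omega_\g-\sum_ia_i^2-2Kd\qquad\text{on }N_\nu .
\]
The adjoint action of $\ha_\sa$ on $\gs$ is diagonalizable. Therefore the
locally nilpotent parts $a_i',d'$ of the operators $a_i,d$ on $N$ commute with
$\gs$. So $2Q^2$ agrees on $N_\nu$ with the $\gs$-endomorphism
\[
z=\Omega_\g-\sum_i(\nu(a_i)+a_i')^2-2K(\nu(d)+d')
\]
of $N$. The submodule $\Ker z$ is admissible, has type $\chi$ and contains
$v$. We replace $N$ by $\Ker z$. Then \eqref{class} still holds, and $Q$ is a
differential on $R_\nu(N)$ that is not exact.

Suppose that $\partial$ were exact on $R_\nu(N)$. Let $y$ be a $Q$-cycle and
$y_m$ its component of top degree. Then $\partial y_m=0$, so
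$y_m=\partial y'$ with $y'$ of degree $m-1$. The $Q$-cycle $y-Qy'$ has only
components of degree less than $m$. Since degrees are nonnegative, induction
shows that $y$ is a $Q$-boundary, which is a contradiction. So $\partial$ is
not exact, and Proposition~\ref{CO} applies.
\end{proof}

\subsection{The final step}
Let $\alpha$ be a simple root of $\aaf$ with $sl_2$-triple $e,h,f$, and let
$x$ be either $e$ or $f-1$. Then $\ad x$ is nilpotent on $\ks$, so the powers
of $x$ form an Ore set. For a $\ks$-module $Z$, the action on the localization
$Z[x^{-1}]=\C[x,x^{-1}]\otimes_{\C[x]}Z$ is given by
\begin{equation}\label{ore}
u\,x^{-n}v=\sum_{j\ge0}\binom{n+j-1}{j}x^{-n-j}\bigl((\ad x)^ju\bigr)v
\qquad(n\ge1).
\end{equation}
The number of terms is bounded independently of $u\in\ks$, so $Z[x^{-1}]$ is
again restricted. Let $T_xZ$ be the cokernel of the map $Z\to Z[x^{-1}]$, and
set
\[
\Theta_\alpha Z=T_e\,T_{f-1}Z .
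\]
The same definitions apply to $sl_2$-modules. They are compatible with
restriction from $\gs$ to $\as$ and to $sl_2$. The following lemma is proved
in \S\,\ref{prooftheta}.

\begin{lemma}\label{theta}\
\begin{enumerate}
\item $\Theta_\alpha$ is an exact functor from admissible modules to
admissible modules.
\item If $N$ has type $\chi$, so does $\Theta_\alpha N$.
\item If an admissible $\as$-module $Z$ contains a singular vector of weight
$\nu$ with $(\nu,\alpha)\prec0$, then $\Theta_\alpha Z$ contains a singular
vector of weight $s_\alpha\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{general}]
We use induction on the number of positive roots $\beta$ of $\aaf$ with
$(\nu,\beta)\prec0$. If there are none, Proposition~\ref{dominant} applies.
Otherwise choose a simple root $\alpha$ with $(\nu,\alpha)\prec0$.

On every module $D$ commutes with $e$ and $f$, so $D(x^{-n}v)=x^{-n}Dv$ in
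both localizations. Thus the Dirac operator of $\Theta_\alpha N$ is obtained by
applying $\Theta_\alpha$ to that of $N$. An exact functor preserves kernels,
images and their intersections, so
\[
H(D,\Theta_\alpha N)\cong\Theta_\alpha H(D,N).
\]
By Lemma~\ref{theta}, a subquotient of this module contains a singular vector
of weight $s_\alpha\nu$, and $\Theta_\alpha N$ is admissible of type $\chi$.
The induction hypothesis gives $s_\alpha\nu\in\Wa\chi$. By
Lemma~\ref{reflection}, $\nu\in\Wa\chi$.
\end{proof}

\section{Proofs of technical results}\label{technical}
\subsection{Proof of Lemma~\ref{separate}}
Since $P(\lambda)$ is $\Wa$-stable, we may assume that $\chi$ is dominant.
Then
\begin{equation}\label{pos}
\re(\chi-y\chi,\zeta)=\re(\chi,\zeta-y^{-1}\zeta)\ge0
\qquad(y\in\Wa,\ \zeta\in E\text{ dominant}),
\end{equation}
because $\zeta-y^{-1}\zeta$ is a nonnegative combination of simple roots.

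The set $\nu-\Wa\chi+\Gamma_\g$ is countable. So we can choose a strictly
dominant $\tau\in E$ that is not orthogonal to any nonzero element of this
set. For large $n$, choose $\lambda_n\in P^+$ with $\lambda_n-n\tau$ bounded.
Write the weight that the hypothesis attaches to $\lambda_n$ as
$y_n^{-1}(\lambda_n-\beta_n)$, with $y_n\in\Wa$, $\beta_n\in\Gamma_\g$ and
$\lambda_n-\beta_n$ dominant. Then
\begin{equation}\label{eqn}
\|\nu+\lambda_n\|^2=\|y_n\chi-\beta_n+\lambda_n\|^2 .
\end{equation}
Since $\|\nu\|^2=\|\chi\|^2$, this can be rewritten as
\[
2(\chi-\nu,\lambda_n)=(\beta_n,\lambda_n)+2(\chi-y_n\chi,\lambda_n-\beta_n)
+(\beta_n,\lambda_n-\beta_n)+2(\chi,\beta_n).
\]
The left hand side is $O(n)$, and the four terms on the right have nonnegative
real part. Hence each of these real parts is $O(n)$.

For large $n$ the weight $\lambda_n-\frac n2\tau$ is dominant. So the first
term shows that $(\beta_n,\tau)$ is bounded, and $\beta_n$ takes finitely many
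values. Then $\lambda_n-\beta_n-\frac n2\tau$ is also dominant for large $n$.
By \eqref{pos}, the second term shows that $\re(\chi-y_n\chi,\tau)$ is bounded.
The group $\Wa$ contains a lattice of translations $t_\gamma$ with finite
index, and for fixed $y$ we have, by \cite[(6.5.2)]{Kac},
\[
\re(t_\gamma y\chi,\tau)=-\half\re\chi(K)\,\tau(K)\|\gamma\|^2+O(1+\|\gamma\|).
\]
Hence $y_n$ takes finitely many values too.

So \eqref{eqn} holds with one pair $(y,\beta)$ for infinitely many $n$.
Cancel $\|\lambda_n\|^2$, divide by $n$ and let $n\to\infty$. This gives
$(\nu-y\chi+\beta,\tau)=0$, so $\nu+\beta=y\chi$ by the choice of $\tau$. Then
$\|\nu+\beta\|^2=\|\nu\|^2$, and \eqref{ineq} forces $\beta=0$. \qed

\subsection{Proof of Lemma~\ref{reflection}}
Let $\lambda\in P^+$. Every $\eta\in P(\lambda)$ is conjugate to a dominant
weight in $\lambda-\Gamma_\g$, so $\|\eta\|^2\le\|\lambda\|^2$ by
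\eqref{ineq}. Let $v\in L(\lambda)$ have weight $\zeta$. A nonzero weight
component of $e^nv$ or $f^nv$ has a weight $\eta\in E$ that agrees with
$\zeta\pm n\alpha$ on $\ha_\sa$. Since $\alpha$ does not vanish on $\h_\sa$,
the number $\|\eta_{|\h_0}\|^2$ grows at least quadratically in $n$, while
$\eta(K)\eta(d)=O(n)$. Hence $e^nv=f^nv=0$ for large $n$.

The operator $\exp(e)\exp(-f)\exp(e)$ is therefore defined on $L(\lambda)$,
and conjugation by it acts on $\ha_\sa$ as $s_\alpha$. Identify $\ha_0^*$ with
$\ha_0$ by the form. Then $\nu$ and $s_\alpha\nu$ lie in $\ha_\sa$ and have the
same eigenvalues on $L(\lambda)$. Let $\nu_1\in\Wa\nu$ and
$\nu_2\in\Wa s_\alpha\nu$ be dominant for $\ga$. In the order $\prec$, the
largest eigenvalue of $\nu$ is $(\nu_1,\lambda)$ and that of $s_\alpha\nu$ is
$(\nu_2,\lambda)$. These agree for all $\lambda\in P^+$, and $P^+$ spans
$\ha_0^*$. So $\nu_1=\nu_2$. \qed

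\subsection{Proof of Lemma~\ref{theta}}\label{prooftheta}
Write $\na_\sa=\C e\oplus\su$, where $\su$ is the sum of the other positive
root spaces, and let $\bar\su$ be the corresponding space of fermions. The
space $\su$ is stable under $\ad e$ and $\ad f$. Let $\omega=(h+1)^2+4fe$ be
the Casimir element of $sl_2$.

\medskip\noindent\emph{Proof of (1).}
Localization is exact. By the snake lemma, $T_x$ preserves any short exact
sequence on whose last term $x$ is injective. The operator $f-1$ is injective
on every module on which $h$ is locally finite, since $f$ lowers generalized
$h$-weights. On $T_{f-1}Z$ the operator $f-1$ is locally nilpotent. We claim
that $e$ is injective on any $sl_2$-module with this property.

If not, the submodule of vectors killed by a power of $e$ contains some
$v\ne0$ with $fv=v$. If $e^nv=0$, then
\[
0=(f-1)^{2n}e^nv=\bigl((\ad f)^{2n}e^n\bigr)v=(-1)^n(2n)!\,f^nv=(-1)^n(2n)!\,v,
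\]
a contradiction. So $\Theta_\alpha$ is exact on modules on which $h$ is
locally finite.

Now let $Z$ be admissible. We have
\[
4^nf^ne^n=\prod_{j=0}^{n-1}\bigl(\omega-(h+2j+1)^2\bigr),
\]
and up to sign the right hand side is monic both in $\omega$ and in $h$. So on
a module where $e$ is locally nilpotent, $h$ is locally finite if and only if
$\omega$ is. This applies to $Z$ and to $\Theta_\alpha Z$. The element $\omega$
and the subspace $\Ker\alpha\subset\ha_\sa$ commute with $e$ and $f$, so their
local finiteness passes from $Z$ to $\Theta_\alpha Z$. Hence
$\ha_\sa=\Ker\alpha\oplus\C h$ acts locally finitely on $\Theta_\alpha Z$.

Each vector of $Z$ is killed by all sufficiently long products of elements of
$\su$. By \eqref{ore}, the same holds in $\Theta_\alpha Z$. Since this module
is restricted, $\su$ acts locally finitely on it. As
$U(\ha_\sa\oplus\na_\sa)=U(\su)\,\C[e]\,U(\ha_\sa)$, the module
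$\Theta_\alpha Z$ is admissible.

\medskip\noindent\emph{Proof of (2).}
It suffices to show that $N[x^{-1}]$ has type $\chi$ whenever $N$ has. On
$N[x^{-1}]\otimes L(\lambda)$ the element $x$ acts as $x\otimes1+1\otimes x'$,
where $x'$ is $e$ or $f$. The first summand is invertible, and the second is
locally nilpotent by Lemma~\ref{reflection}. So $x$ is injective on this
module. By the binomial formula, for each vector $v$ some $x^nv$ lies in the
image of $N\otimes L(\lambda)$. Since $\Omega_\g$ commutes with $x$, any
polynomial in $\Omega_\g$ that kills $x^nv$ also kills $v$.

\medskip\noindent\emph{Proof of (3).}
Let $v$ be the singular vector, and set $m=\nu(h)\prec0$. By (1) we may assume
that $v$ generates $Z$. Then $\Omega_\sa=\|\nu\|^2$ on $Z$, and hence on
$\Theta_\alpha Z$.

Set $\bar h=[e,\bar f]=[\bar e,f]$ and $c=(e,f)\ne0$. Then
\[
[e,\bar h]=-2\bar e,\qquad[\bar e,\bar h]=0,\qquad
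\bar h^2=[\bar e,\bar f]=c .
\]
Moreover $\su\oplus\bar\su$ is stable under brackets with $e,f,\bar e,\bar f$
and $\bar h$. Therefore the vector
\[
v_1=(f\bar h-m\bar f)v
\]
has weight $\nu-\alpha$ and is killed by $e$ and by $\su\oplus\bar\su$. It is
nonzero, because $\bar ev_1=c(1-m)v$. Since $m-2$ is not a nonnegative
integer, $V=\C[f]v_1$ is a Verma module over $sl_2$, with $\omega=(m-1)^2$. By
exactness $\Theta_\alpha V\subset\Theta_\alpha Z$. By \eqref{ore}, this
subspace is killed by $\su\oplus\bar\su$, and $\Ker\alpha$ acts on it through
$\nu$.

The class $u$ of $(f-1)^{-1}v_1$ in $T_{f-1}V$ is nonzero, and $fu=u$. For a
polynomial $q$ we have $f\,q(h)u=q(h+2)u$. So $f-1$ lowers the degree of $q$ by
exactly one. It follows that $V'=\C[h]u$ is free over $\C[h]$ and that
$fV'=V'$. On $T_{f-1}V$ we have
\[
4ef=\omega-(h-1)^2=-(h-m)(h+m-2).
\]
Hence $V'$ is an $sl_2$-submodule, and $eV'=(h-m)(h+m-2)V'$. In particular
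$(h-m)u\notin eV'$. So the class $v_2$ of $e^{-1}(h-m)u$ in
$T_eV'\subset\Theta_\alpha V$ is nonzero. Clearly $ev_2=0$. Also
$hv_2=-mv_2$, since
\[
(h+m)e^{-1}(h-m)u=e^{-1}(h+m-2)(h-m)u=-4u\in V' .
\]

Thus $v_2$ has weight $s_\alpha\nu$ and is killed by $e$ and by
$\su\oplus\bar\su$. It remains to show that $\bar ev_2=0$. If not, $\bar ev_2$
is a singular vector of weight $s_\alpha\nu+\alpha$. This contradicts
Corollary~\ref{casimir}(2), because
\[
\|s_\alpha\nu+\alpha\|^2=\|\nu-\alpha\|^2=\|\nu\|^2+(1-m)\|\alpha\|^2
\ne\|\nu\|^2 .
\]
So $v_2$ is singular. \qed

\end{document}
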